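\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\BBK}{\mathbb{BK}}
\newcommand{\BK}{\mathbf{BK}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
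\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Perrin-Riou's conjecture in higher rank]{Derived Beilinson--Kato classes, $p$-adic regulators and the Perrin-Riou conjecture in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curves, Iwasawa theory, Beilinson--Kato elements, $p$-adic heights}

\begin{abstract}
The Beilinson--Kato class of an elliptic curve over $\QQ$ of rank $r\geq 2$ vanishes, and Perrin-Riou's non-vanishing conjecture should hold instead for its $(r-1)$-st cyclotomic derivative. We prove this in every rank outside a thin set of curves, whenever the main conjecture holds and the $p$-part of the Tate--Shafarevich group is finite. The number of exceptions is polynomial in $p$, in the Tamagawa product and in the \emph{logarithmic} heights of the curve and its generators. As an application we obtain, unconditionally, infinitely many curves of rank two whose $2$-adic Beilinson--Kato class has a simple zero.

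The main step is an unconditional bound for the number of curves with a vanishing $p$-adic regulator. It also bounds the number of exceptions to Schneider's conjecture.
\end{abstract}

\maketitle

\section{Summary of Contents and Background}

This article has two aims. The first is to carry B\"uy\"ukboduk's non-vanishing theorem for Beilinson--Kato classes \cite[Theorem 1.2]{Bu} from curves of rank at most one to curves of arbitrary rank. The second, on which the first depends, is to show that $p$-adic regulators of elliptic curves very rarely vanish.

\subsubsection*{\textbf{Part I. Perrin-Riou's conjecture for derived Beilinson--Kato classes}}
Let $E/\QQ$ be an elliptic curve of conductor $N$, let $p$ be any prime and put $V=T_p(E)\otimes\QQ_p$. Let $\Lambda$ be the Iwasawa algebra of the cyclotomic $\ZZ_p$-extension of $\QQ$, and $\gamma$ a topological generator of its Galois group. For a finite set $S$ of places containing those dividing $Np\infty$, we write $\HH^i$ for the localization of $H^i(G_{\QQ,S},T_p(E)\otimes\Lambda)$ at the prime $(\gamma-1)$. By \cite[Theorems 12.4 and 12.5]{Ka}, the module $\HH^2$ has finite length, $\HH^1$ is free of rank one, and the Beilinson--Kato element $\BBK\in\HH^1$ is non-zero.

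Let $\ord(\BBK)$ be the largest $m$ with $\BBK\in(\gamma-1)^m\HH^1$. For this $m$, let $\BK^*\in H^1(\QQ,V)$ be the image of $(\gamma-1)^{-m}\BBK$. When $m=0$, this is the usual Beilinson--Kato class.

\begin{conj}\label{conj:PR}
Suppose that $E(\QQ)$ has rank $r\geq1$ and that $\Sha(E)[p^\infty]$ is finite. Then
\begin{equation}\label{eq:PR}
\ord(\BBK)=r-1\qquad\text{and}\qquad \res_p(\BK^*)\neq0 .
\end{equation}
\end{conj}

For curves of analytic rank one this is the non-vanishing predicted by Perrin-Riou \cite{PR93}. It is deduced in \cite[Theorem 1.2]{Bu} from Kato's main conjecture, of which only the following part is needed:
\begin{equation}\tag{MC}
\ord(\BBK)=\operatorname{length}\HH^2 .
\end{equation}
The equality (MC) is known in the following cases, among others. The first three include the cases treated in \cite{Bu}.
\begin{itemize}
\item[(a)] $p>3$ is good ordinary and $E[p]$ is irreducible \cite{Ka,SU,BCS}.
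\item[(b)] $p>3$ is supersingular and $N$ is square-free \cite[Theorem 1.3]{BSTW}.
\item[(c)] $p>3$ is multiplicative, and $E[p]$ is irreducible and ramified at some prime $\ell\,\|\,N$ other than $p$ \cite{Sk}.
\item[(d)] $E$ has complex multiplication and $p$ is arbitrary \cite{BT}.
\end{itemize}
In analytic rank one, the finer form of Perrin-Riou's conjecture, which involves Heegner points, has since been proved for odd primes of semistable reduction by Bertolini, Darmon and Venerucci \cite{BDV}. See \cite{BSTW} for another proof at good primes.

For $r\geq2$, Burns, Kurihara and Sano \cite{BKS} conjecture a formula for the $(r-1)$-st derivative of $\BBK$. Conjecture~\ref{conj:PR} is what that formula predicts together with the expected non-degeneracy of the $p$-adic height on the fine Selmer group (cf.\ \cite{Wu07}). In this range the main conjecture is no longer enough, because a determinant of $p$-adic heights has to be non-zero. To our knowledge, \eqref{eq:PR} had only been checked numerically there.

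Write $E$ in the unique form $y^2=x^3+Ax+B$ with $A,B\in\ZZ$ such that no prime $\ell$ has $\ell^4\mid A$ and $\ell^6\mid B$. Put $H(E)=\max(4|A|^3,27B^2)$, and let $\Tam(E)$ be the product of the Tamagawa numbers.

\begin{define}
Let $P_1,\dots,P_r\in E(\QQ)$ be linearly independent. We say that the tuple $(E,P_1,\dots,P_r)$ has \emph{size at most $Y$} if $\log H(E)$, $\Tam(E)$ and the N\'eron--Tate heights $\hat h(P_i)$ are all at most $Y$. We let $\mathcal{E}_r(Y)$ be the set of $\QQ$-isomorphism classes of curves of rank $r$ that occur in such a tuple.
\end{define}

\begin{thm}\label{thm:main}
For each $r\geq1$ there is a constant $C=C(r)$ such that, for every $Y\geq2$, all but at most $Y^C$ of the curves $E\in\mathcal{E}_r(Y)$ have the following property. For every prime $p\leq Y$ such that $\Sha(E)[p^\infty]$ is finite and \textup{(MC)} holds:
\begin{itemize}
\item[(i)] $\ord(\BBK)=r-1$ and $\res_p(\BK^*)\neq0$;
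\item[(ii)] if $p>3$ is good ordinary, then the $p$-adic $L$-function $L_p(E,s)$ vanishes to order exactly $r$ at $s=1$.
\end{itemize}
For $r=1$ there are no exceptions to \textup{(i)}, for any $p$.
\end{thm}

The last sentence is the rank one case of \cite[Theorem 1.2]{Bu}. Note that $Y$ bounds the logarithm of $H(E)$. In terms of $H(E)$ itself, the theorem reads as follows.

\begin{cor}\label{cor:eps}
For each $r\geq1$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Among the curves of rank $r$ with $H(E)\leq X$ that have $r$ independent points of N\'eron--Tate height at most $X^\delta$, only $O_{r,\varepsilon}(X^\varepsilon)$ violate Conjecture~\ref{conj:PR} at some prime $p\leq X^\delta$ where \textup{(MC)} holds.
\end{cor}

In one family of rank two, all the hypotheses can be verified.

\begin{cor}\label{cor:example}
There are infinitely many elliptic curves $E/\QQ$ of rank two for which $\Sha(E)[2^\infty]$ is finite and \eqref{eq:PR} holds for $p=2$.
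\end{cor}

\begin{rem}
We do not prove that the exceptional set is empty, nor do we prove the formula of \cite{BKS}. Our bound is also of no use for curves whose generators have N\'eron--Tate height as large as a power of $H(E)$ beyond the range of Corollary~\ref{cor:eps}.

For a single curve the remaining obstacle is a transcendence problem. Take $r=2$, and assume (MC) and the finiteness of $\Sha(E)[p^\infty]$. Then Section~\ref{sec:I} shows that $\ord(\BBK)>1$ exactly when the $p$-adic height on $E(\QQ)$ is proportional to the square of the elliptic logarithm. Excluding this is a problem of the same kind as the $p$-adic four exponentials conjecture.
\end{rem}

\subsubsection*{\textbf{Part II. Curves with a vanishing $p$-adic regulator}}
Let $z:E(\QQ_p)\to\QQ_p$ be the elliptic logarithm. The cyclotomic $p$-adic heights on $E(\QQ)$ differ from one another by multiples of $z^2$. Hence they agree on the kernel of $z$ in $E(\QQ)\otimes\QQ_p$, whatever the reduction type is.

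Let $P_1,\dots,P_r$ be independent points. Their \emph{fine regulator} is the discriminant of the height on the kernel of $z$ in $\bigoplus\QQ_pP_i$. If $p$ is good ordinary, their \emph{canonical regulator} is the discriminant of the canonical height on $\bigoplus\QQ_pP_i$. Only the vanishing of these quantities will matter. Schneider's conjecture \cite{Sch} states that the canonical regulator of a basis of $E(\QQ)\otimes\QQ$ is non-zero.

\begin{thm}\label{thm:reg}
For each $r\geq1$ there is a constant $C=C(r)$ with the following property. For every $Y\geq2$, at most $Y^C$ elliptic curves $E/\QQ$ occur in a tuple $(E,P_1,\dots,P_r)$ of size at most $Y$ such that
\begin{itemize}
\item the fine regulator of $P_1,\dots,P_r$ vanishes at some prime $p\leq Y$, or
\item their canonical regulator vanishes at some good ordinary prime $3<p\leq Y$.
\end{itemize}
\end{thm}

Here nothing is assumed about the rank of $E$, about $\Sha(E)$ or about the main conjecture. For example, take an elliptic curve over $\QQ(T)$ with non-constant $j$-invariant and $r$ independent sections. There are about $X^2$ rational parameters of height at most $X$. For a given $p$, the fine regulator of the specialized sections vanishes for only $O(X^\varepsilon)$ of them.

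\begin{rem}
Bertrand \cite{Be} proved Schneider's conjecture for CM curves of rank one. The work closest to Theorem~\ref{thm:reg} is that of Wuthrich \cite{Wu04}. He showed that $p$-adic heights vary continuously along the sections of a one-parameter family, so that their non-degeneracy can be tested by computation for many fibres at once.

Our induction on subvarieties follows Bombieri--Pila \cite{BP} and Pila--Wilkie \cite{PW}. A $p$-adic Pila--Wilkie theorem, with a bound $O(X^\varepsilon)$ in the multiplicative height, is proved in \cite{CCL}. The idea of using differential equations to get a bound that is polynomial in the logarithmic height is taken from Binyamini's work \cite{Bi} on complex foliations. In Section~\ref{sec:II} we give a direct $p$-adic argument, which exploits the linearity of our equations. The monodromy computation there is of a classical type, going back to Manin \cite{Ma} and Andr\'e \cite{An}.
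\end{rem}

\subsection{Notation}\label{sec:notation}
Reduction modulo a prime always refers to the model $y^2=x^3+Ax+B$, whose discriminant is $\Delta$. We put $t=-x/y$ and $u=-1/y$, so that
\begin{equation}\label{eq:tu}
u=t^3+Atu^2+Bu^3 .
\end{equation}
The logarithm $z$ is the one attached to $dx/2y$. We write $\sigma(z)$ for the Weierstrass sigma function with $g_2=-4A$ and $g_3=-4B$, and $\zeta=\sigma'/\sigma$.

We regard $z$, $\zeta-t^{-1}$ and $\log(\sigma/t)$ as elements of $\QQ[A,B][[t]]$. The series $x$ and $dz/dt$ have coefficients in $\ZZ[A,B]$, and $d\zeta=-x\,dz$, $d\log\sigma=\zeta\,dz$. So the power of $p$ in the denominator of the coefficient of $t^m$ is at most $m^2$. After the substitution $t=p^2T$, all three series therefore have coefficients in $\ZZ_p[A,B]$.

For a non-zero $P\in E(\QQ)$, we write $d(P)^2$ for the denominator of $x(P)$. Finally, $\log_p$ is Iwasawa's branch of the logarithm.

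\section{Part I. Derived Beilinson--Kato classes}\label{sec:I}

In this section we deduce Theorem~\ref{thm:main} and its corollaries from Theorem~\ref{thm:reg}. Lemma~\ref{lem:bock} and Proposition~\ref{prop:descent} are essentially known (see \cite{PR92,Wu07,BKS}). We include proofs because we need them for every prime and every reduction type.

\subsection{Preliminaries}
Put $\chi_p=\log_p$, and $\chi_\ell(a)=-\ord_\ell(a)\log_p\ell$ for $\ell\neq p$. These are the components of the idele class character attached to $\log_p\chi_{\mathrm{cyc}}$. We recall the local heights of N\'eron for $\ell\ne p$ and of Bernardi for $\ell=p$; see \cite[Chapter VI]{Si} and \cite{Br,Za}. They are continuous, even, Galois-equivariant functions $\lambda_\ell:E(\overline\QQ_\ell)\setminus\{0\}\to\overline\QQ_p$ with the following properties.
\begin{itemize}
\item[(N1)] If $\operatorname{div}\varphi=\sum n_i(P_i)$, then $\chi_\ell(\varphi(P))-\sum n_i\lambda_\ell(P-P_i)$ is independent of $P$.
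\item[(N2)] The sum $q=\sum_\ell\lambda_\ell$ defines a $\QQ_p$-valued quadratic form on $E(\QQ)$.
\item[(N3)] If $P\in E(\QQ)$ is non-zero, has non-singular reduction at every prime, and lies in the formal group at $p$ with $t(P)\in p^3\ZZ_p$, then $q(P)=\log_p\big(\sigma(z(P))/d(P)\big)$.
\end{itemize}
We write $\langle P,Q\rangle=q(P+Q)-q(P)-q(Q)$. Up to a non-zero factor, the $p$-adic heights of the introduction are the forms $q-\frac c2z^2$.

Let $E(\QQ)_0$ be the kernel of $z$ on $E(\QQ)\otimes\QQ_p$. Until the end of Section~\ref{sec:MC}, we assume that $E(\QQ)$ has rank $r\geq1$ and that $\Sha(E)[p^\infty]$ is finite. We abbreviate $H^i(V)=H^i(G_{\QQ,S},V)$.

The local cohomology of $V$ at the finite places vanishes, apart from $H^1(\QQ_p,V)$. In this group $E(\QQ)$ spans the line $H^1_f(\QQ_p,V)$, which is its own orthogonal complement. Global reciprocity and Poitou--Tate duality therefore give
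\[
H^1(V)=E(\QQ)\otimes\QQ_p,\qquad H^1_c(V)=E(\QQ)_0,\qquad H^2(V)=\operatorname{Hom}(E(\QQ)_0,\QQ_p).
\]
These groups do not change when $S$ is enlarged. Let $\beta:H^1(V)\to H^2(V)$ be cup product with $\log_p\chi_{\mathrm{cyc}}$.

\begin{lem}\label{lem:bock}
Up to a universal sign, $\beta(Q)(P)=\langle P,Q\rangle$ for all $Q\in E(\QQ)$ and $P\in E(\QQ)_0$.
\end{lem}

\begin{proof}
We may assume $Q\neq0$. Let $J$ be the generalized Jacobian of $E$ with modulus $(Q)+(0)$. It is an extension of $E$ by $\mathbb{G}_m$, and the class of $\operatorname{div}\varphi$ is $\varphi(Q)/\varphi(0)\in\mathbb{G}_m$. By (N1), the rule
\[
\mu_\ell\Big(\sum n_i(P_i)\Big)=\sum n_i\big(\lambda_\ell(Q-P_i)-\lambda_\ell(P_i)\big)
\]
defines a continuous homomorphism $J(\QQ_\ell)\to\QQ_p$ extending $\chi_\ell$.

A point $P\in E(\QQ)$ lifts to the class $\widetilde P$ of $(P+R)-(R)$, for a general $R\in E(\QQ)$. By (N2) we have $\sum_\ell\mu_\ell(\widetilde P)=-\langle P,Q\rangle$. By linearity, every $P\in E(\QQ)_0$ has a lift $\widetilde P\in J(\QQ)\otimes\QQ_p$ satisfying the same formula. We enlarge $S$ so that the points involved are $S$-integral and $\mu_\ell$ vanishes on them for $\ell\notin S$.

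As $P$ is locally trivial, the localization of the Kummer class of $\widetilde P$ at $\ell$ comes from a class $a_\ell\in H^1(\QQ_\ell,\QQ_p(1))$. We have $\mu_\ell(\widetilde P)=\chi_\ell(a_\ell)$.

Up to sign, cup product with $Q$ is the connecting map $H^1_c(V)\to H^2_c(\QQ_p(1))$ of the sequence $0\to\QQ_p(1)\to V_p(J)\to V\to0$. This map sends $P$ to the image of $(a_\ell)_{\ell\in S}$. By local class field theory, the pairing of this image with $\log_p\chi_{\mathrm{cyc}}$ is $\pm\sum_\ell\chi_\ell(a_\ell)=\mp\langle P,Q\rangle$.
\end{proof}

\subsection{Main conjectures and the derived class}\label{sec:MC}

\begin{prop}\label{prop:descent}
Assume \textup{(MC)}. Then \eqref{eq:PR} holds if and only if $\langle\,,\,\rangle$ is non-degenerate on $E(\QQ)_0$.
\end{prop}

\begin{proof}
Multiplication by $\gamma-1$ gives an isomorphism $\HH^2/(\gamma-1)\cong H^2(V)$ and an exact sequence
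\[
0\longrightarrow \HH^1/(\gamma-1)\longrightarrow H^1(V)\longrightarrow \HH^2[\gamma-1]\longrightarrow0 .
\]
The first term is the line spanned by $\BK^*$. Up to a non-zero scalar, $\beta$ is the composite
\[
H^1(V)\longrightarrow\HH^2[\gamma-1]\longrightarrow\HH^2/(\gamma-1).
\]
By Nakayama's lemma, $\beta$ is surjective if and only if $\gamma-1$ kills $\HH^2$. Since $\dim H^2(V)=r-1$, this is equivalent to $\operatorname{length}\HH^2=r-1$. By (MC) it is equivalent to $\ord(\BBK)=r-1$. When it holds, $\ker\beta=\QQ_p\cdot\BK^*$.

Now $E(\QQ)_0=\ker(\res_p)$ is a hyperplane in $H^1(V)$. So \eqref{eq:PR} holds exactly when $\beta$ maps $E(\QQ)_0$ isomorphically onto $H^2(V)$. We conclude by Lemma~\ref{lem:bock}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Discard the curves counted in Theorem~\ref{thm:reg}. For the remaining curves, the points $P_i$ form a basis of $E(\QQ)\otimes\QQ_p$, and (i) follows from Proposition~\ref{prop:descent}. If $r=1$, then $E(\QQ)_0=0$ and no curve needs to be discarded for (i).

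In the situation of (ii), the canonical height is non-degenerate and $\Sha(E)[p^\infty]$ is finite. By \cite{Sch,PR92}, the characteristic series of the dual Selmer group over the cyclotomic $\ZZ_p$-extension then has order $r$ at $(\gamma-1)$. By \cite[\S17.13]{Ka}, (MC) says that $L_p(E,s)$ has the same order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
Take $\delta=\varepsilon/C$ and $Y=X^\delta$. The number $\Tam(E)$ is at most the square of the number of divisors of $\Delta$. So both $\Tam(E)$ and $\log H(E)$ are at most $Y$ when $X$ is large, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Example: a family of rank two}
The following family is modelled on a non-CM family of Zywina \cite{Zy}. We use CM curves in order to have (MC) at $p=2$.

\begin{proof}[Proof of Corollary~\ref{cor:example}]
Suppose that $n\geq1$ and that $l_1$, $l_2=l_1+16n^4$ and $l_3=l_1+25n^4$ are primes congruent to $3$ modulo $8$. Put $D=l_1l_2l_3$. The $2$-isogenous curves
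\[
E:\ y^2=x^3-Dx,\qquad E':\ y^2=x^3+4Dx
\]
contain the points
\[
P=\big(-n^2l_1,\ nl_1(l_1+20n^4)\big),\qquad P'=\big(16n^2l_3,\ 8nl_3(l_1+40n^4)\big)
\]
respectively. The descent maps $(x,y)\mapsto x$ on $E$ and $E'$ take values in Selmer groups
\[
\mathcal S\subset\langle-1,l_1,l_2,l_3\rangle,\qquad \mathcal S'\subset\langle2,l_1,l_2,l_3\rangle
\]
inside $\QQ^\times/\QQ^{\times2}$. Their local images at each $l_i$ are $\{1,-D\}$ and $\{1,D\}$. For $i<j$, the prime $l_j$ is a square modulo $l_i$, and $l_i$ is not a square modulo $l_j$. Neither $-1$ nor $2$ is a square modulo any $l_i$.

The condition at $l_3$ forces a class of $\mathcal S$ prime to $l_3$ to lie in $\{1,-l_1,-l_2,l_1l_2\}$, and the condition at $l_1$ excludes $-l_2$. For a class $2^al_1^bl_2^c$ of $\mathcal S'$, the condition at $l_1$ gives $a=0$, and the one at $l_3$ then gives $b=c$. Thus $\mathcal S=\langle-D,-l_1\rangle$ and $\mathcal S'=\langle D,l_3\rangle$. These groups are generated by the images of $P$, $P'$ and the $2$-torsion points.

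It follows that $E(\QQ)$ has rank two, that $\Sha(E)[2^\infty]$ is finite, and that $P$ and the image of $P'$ are independent. The number $\Tam(E)$ is bounded. So if $n\leq l_1$, we obtain a tuple of size $O(\log l_1)$.

Let $\mathcal L$ be the set of primes $l_1\equiv3\pmod 8$ for which no suitable $n\leq l_1$ exists. Suppose that $\mathcal L$ has positive upper density in the primes. Then so does its intersection with a suitable union of intervals $[N_j,1.1N_j]$ with $N_{j+1}>10N_j$. By the theorem of Tao and Ziegler \cite{TZ}, every set of primes of positive relative upper density contains a triple $l_1,\ l_1+16n^4,\ l_1+25n^4$ with $n\geq1$. Take such a triple in the intersection. As $l_3<2l_2$, the primes $l_2$ and $l_3$ lie in the same interval. Then $9n^4\leq l_2/10$, so $n\leq l_1$. This is a contradiction.

We therefore obtain $\gg X/\log X$ non-isomorphic curves with $l_1\leq X$. They lie in $\mathcal E_2(O(\log X))$ and satisfy (MC) by case (d). By Theorem~\ref{thm:main}, all but $(\log X)^{O(1)}$ of them satisfy \eqref{eq:PR} for $p=2$.
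\end{proof}

\section{Part II. Curves with a vanishing $p$-adic regulator}\label{sec:II}

This section proves Theorem~\ref{thm:reg}. We first express the regulators as values of an integral power series $f$ at rational points. We then show that $f$ cannot be very small along an algebraic variety of controlled degree and height, unless that variety is of a special kind. This allows us to cut out the zeros of $f$ by auxiliary polynomials, one dimension at a time.

\subsection{The set up}\label{sec:setup}
A real number is \emph{moderate} if its absolute value is at most $Y^{C'}$, where $C'$ depends only on $r$. The exponent may grow from one step to the next, but the number of steps is bounded in terms of $r$. We extend the term as follows.
\begin{itemize}
\item A polynomial over $\ZZ$ is moderate if its degree and the logarithm of its largest coefficient in absolute value are moderate.
\item A rational point is moderate if its logarithmic height is moderate.
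\item A $\QQ$-irreducible variety $Z\subset\mathbb A^n$ is moderate if its degree and the logarithmic height of its Chow form are moderate.
\item An element of $\QQ(Z)$ is moderate if it is a quotient of moderate polynomials.
\end{itemize}
The number $n$ of variables depends only on $r$. We use the arithmetic B\'ezout and Perron theorems \cite{KPS,DKS} in the following weak forms. Let $Z$ be moderate of dimension $k$.
\begin{itemize}
\item[(E1)] If a moderate polynomial $\Psi$ does not vanish on $Z$, then $Z\cap\{\Psi=0\}$ has a moderate number of irreducible components, and each is moderate.
\item[(E2)] Any $k+1$ moderate polynomials satisfy on $Z$ a non-zero moderate polynomial relation, which may be taken irreducible and primitive.
\end{itemize}

Fix a prime $p\leq Y$ and integers $A_0,B_0\in[0,p^2)$. There is a moderate number of such choices, so it suffices to treat the tuples with $(A,B)\equiv(A_0,B_0)\pmod{p^2}$.

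Our model is minimal at the primes $\ell>3$, and differs from a minimal model by a bounded scaling at $2$ and $3$. We may therefore multiply the $P_i$ by a moderate integer so that all their non-zero integral combinations satisfy the hypotheses of (N3). Indeed, an absolute constant times $\Tam(E)\,p^2\,\#E^{\mathrm{ns}}(\mathbb F_p)$ will do. This does not affect the vanishing of the regulators.

Let $R$ run through the points $P_i$ and $P_i+P_j$ with $i<j$, and put $e=p(p-1)$. To the tuple we attach the point with coordinates $X=(X_A,X_B,T_i,U_i,W_R)$ given by
\[
\begin{gathered}
A=A_0+pX_A,\qquad B=B_0+pX_B,\qquad t(P_i)=p^2T_i,\qquad u(P_i)=U_i,\\
\big(t(R)/d(R)\big)^e=1+pW_R .
\end{gathered}
\]
The number $t(R)/d(R)$ is a $p$-adic unit, so all the coordinates lie in $p\ZZ_{(p)}$. The point is moderate, since naive and N\'eron--Tate heights differ by $O(\log H(E))$. It lies on the algebraic set $Z_0\subset\mathbb A^n$ defined by the $r$ equations \eqref{eq:tu}. By (N3),
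\begin{equation}\label{eq:q}
q(R)=\log(\sigma/t)(R)+e^{-1}\log(1+pW_R).
\end{equation}
By Section~\ref{sec:notation} and the formal group law, $z_i=z(P_i)$ and $e\,q(R)$ are values of power series in $\ZZ_p[[X]]$. We denote these series by the same letters.

Let $\mathsf G$ be the symmetric matrix with $\mathsf G_{ii}=2q(P_i)$ and $\mathsf G_{ij}=q(P_i+P_j)-q(P_i)-q(P_j)$. Let $\mathbf z$ be the column $(z_i)$. The fine regulator vanishes exactly when the following series vanishes at our point:
\[
f_{\mathrm{fine}}=e^r\det\begin{pmatrix}\mathsf G&\mathbf z\\ \mathbf z^{\mathsf t}&0\end{pmatrix}\in\ZZ_p[[X]].
\]
The series for the canonical regulator is defined in \eqref{eq:can} below.

\subsection{Differential equations}
For rows of length two, put $(a,b)\wedge(a',b')=ab'-ba'$. Put
\[
v=(z,\zeta),\qquad s=\log\sigma-\tfrac12z\zeta .
\]

\begin{lem}\label{lem:ode}
On the threefold $\{y^2=x^3+Ax+B,\ \Delta\neq0\}$ we have
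\begin{equation}\label{eq:ode}
dv=vM+\theta,\qquad ds=\tau-\tfrac12\,v\wedge\theta .
\end{equation}
Here $\tau$ and the two entries of $\theta$ are algebraic $1$-forms over $\QQ$, and $M$ is a traceless matrix of $1$-forms in $A,B$ over $\ZZ[1/6,A,B,1/\Delta]$. The equations hold both for the multivalued complex functions and for the expansions in $t$. The complex solutions of $d\pi=\pi M$ are spanned by the pairs formed by a period and the corresponding quasi-period.
\end{lem}

\begin{proof}
Put $\mathsf L=12B\,\partial_A-\frac83A^2\partial_B$. The function $\sigma(z;A,B)$ is homogeneous and satisfies Weierstrass's equation $\mathsf L\sigma=\sigma''-\frac13Az^2\sigma$. Equivalently,
\[
\mathsf L\log\sigma=\zeta^2-x-\tfrac13Az^2 .
\]
Consider the vector fields
\[
\mathsf D_1=\partial_z,\qquad \mathsf D_2=z\partial_z-4A\partial_A-6B\partial_B,\qquad \mathsf D_3=\mathsf L-2\zeta\partial_z .
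\]
Differentiating the last equation with respect to $z$, we find that they act as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|ccc}
 &A&B&x&y&z&\zeta&s\\\hline
\mathsf D_1&0&0&2y&3x^2+A&1&-x&\frac12(\zeta+xz)\\
\mathsf D_2&-4A&-6B&-2x&-3y&z&-\zeta&1\\
\mathsf D_3&12B&-\frac83A^2&4x^2+\frac83A&6xy&-2\zeta&-\frac23Az-2y&yz-x
\end{array}
\]
The first four columns show that the $\mathsf D_i$ are algebraic and form a frame where $\Delta\neq0$. The last three give \eqref{eq:ode}: the form $\theta$ takes the values $(1,-x)$, $(0,0)$, $(0,-2y)$, and $\tau$ takes the values $0$, $1$, $-x$.

The difference of two branches of $v$ solves $d\pi=\pi M$. By Legendre's relation, these differences span a plane.
\end{proof}

Suppose that $p>3$ and that $(A_0,B_0)$ defines a curve with good ordinary reduction at $p$. The canonical height is $q-\frac c2z^2$, where $\sigma(z)\exp(-cz^2/2)$ is the Mazur--Tate sigma function. Here $c=c(A,B)$ is, up to normalization, Katz's $p$-adic Eisenstein series of weight two \cite{MST}. It lies in $\ZZ_p[[A-A_0,B-B_0]]$. It satisfies $\mathsf D_2c=-2c$ and Ramanujan's equation $\mathsf D_3c=2c^2-\frac23A$.

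Let $\pi=(\omega,\eta)$ be the formal solution of $d\pi=\pi M$ with value $(1,c(A_0,B_0))$ at $(A_0,B_0)$. The quotient $\eta/\omega$ satisfies the same two equations as $c$, so $\eta/\omega=c$. The Taylor coefficients of $\pi$ have at worst factorial denominators. Hence $\omega,\eta\in\ZZ_p[[X_A,X_B]]$, and $\omega$ is a unit. The canonical regulator thus vanishes exactly when the following series does:
\begin{equation}\label{eq:can}
f_{\mathrm{can}}=e^r\det\big(\omega\,\mathsf G-\eta\,\mathbf z\mathbf z^{\mathsf t}\big)\in\ZZ_p[[X]].
\end{equation}

From now on $f$ is either $f_{\mathrm{fine}}$ or $f_{\mathrm{can}}$. We let $\Sigma$ be the set of those points attached to our tuples at which $f$ vanishes.

\subsection{Special varieties and monodromy}
Let $Z\subset Z_0$ be a closed $\QQ$-irreducible variety that meets $\Sigma$, and put $K=\QQ(Z)$. Over the locus $\Delta\neq0$ of $Z$ we have an elliptic curve $E$ with sections $P_i$. The sections are independent, because they are so at a point of $\Sigma$.

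Let $Z'$ be an irreducible component of this locus over $\CC$. Suppose that $j(E)$ is constant on $Z'$. Then there is a finite surjective map $Z''\to Z'$, with $Z''$ irreducible, over which $E$ becomes a constant curve $E_0$. The sections define a morphism $Z''\to E_0^r$.

\begin{define}
We call $Z$ \emph{special} if $j(E)$ is constant on $Z'$ and the image of $Z''$ lies in a translate of a proper abelian subvariety of $E_0^r$.
\end{define}

The components $Z'$ are conjugate, so the choice of $Z'$ is immaterial. Every $Z$ of dimension zero is special.

\begin{lem}\label{lem:special}
If $Z$ is special, then the points of $\Sigma\cap Z$ give at most $6\deg Z$ elliptic curves over $\QQ$, up to isomorphism.
\end{lem}

\begin{proof}
Fix $Z'$, and put $k_0=\End(E_0)\otimes\QQ$. There is a non-zero $(\alpha_i)\in\End(E_0)^r$ such that $\sum\alpha_iP_i$ is constant on $Z''$. The pairs $(E,\sum\alpha_iP_i)$ that come from $\Sigma\cap Z'$ are therefore all isomorphic over $\CC$. They are defined over $k_0$.

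The point $\sum\alpha_iP_i$ has infinite order. Otherwise its conjugate $\sum\bar\alpha_iP_i$ would be torsion too, against the independence of the $P_i$. So these pairs have no non-trivial automorphisms, and the isomorphisms between them are defined over $k_0$. Finally, at most six curves over $\QQ$ become isomorphic to a given one over $k_0$.
\end{proof}

We now treat the transcendental functions as indeterminates. Let
\[
\cP=K[z_i,\zeta_i,s_R,\omega,\eta]
\]
be a polynomial ring. Put $v_i=v_{P_i}=(z_i,\zeta_i)$. In accordance with the addition formula for $\zeta$, put
\[
v_{P_i+P_j}=v_i+v_j+\Big(0,\ \frac{y(P_i)-y(P_j)}{x(P_i)-x(P_j)}\Big).
\]
We extend each derivation of $K$ to $\cP$ by the rules
\begin{equation}\label{eq:system}
dv_i=v_iM+\theta(P_i),\qquad ds_R=\tau_R-\tfrac12\,v_R\wedge\theta(R),\qquad d(\omega,\eta)=(\omega,\eta)M,
\end{equation}
where $\tau_R=\tau(R)-d\log t(R)+e^{-1}d\log(1+pW_R)$. These rules do not increase the degree of a polynomial. Lemma~\ref{lem:ode} shows that $dv_R=v_RM+\theta(R)$ for every $R$.

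Write $v_R=(z_R,\zeta_R)$. Let $F\in\cP$ be obtained by substituting $s_R+\frac12z_R\zeta_R$ for $q(R)$ in the determinant that defines $f$. Let $\cN\subset\cP$ be the $K$-span of $F$ and all its iterated derivatives. Its dimension is bounded by a number $\rho$ depending only on $r$.

\begin{prop}\label{prop:mono}
Suppose that $Z$ is not special. Then $1\in\cN$ if $f=f_{\mathrm{fine}}$, and $\omega^r\in\cN$ if $f=f_{\mathrm{can}}$.
\end{prop}

\begin{proof}
Let $Z^\circ$ be a smooth dense Zariski open subset of $Z'$, or of $Z''$ if $j(E)$ is constant. We choose it so that \eqref{eq:system} is regular on $Z^\circ$ and $\cN$ defines a subbundle of the bundle of polynomials. It suffices to prove the assertion for the fibre $\cN_\xi$ at each $\xi\in Z^\circ(\CC)$.

The system \eqref{eq:system} has local holomorphic solutions with arbitrary initial values. Indeed, Lemma~\ref{lem:ode} gives one solution. We may add solutions $\pi_i$ of $d\pi=\pi M$ to the $v_i$, provided we add $\frac12v_R\wedge\pi_R$ to $s_R$, where $\pi_R$ depends additively on $R$. We may also add constants to the $s_R$.

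Hence $\pi_1(Z^\circ(\CC),\xi)$ acts on the affine space of initial values at $\xi$. Let $\cG$ be the Zariski closure of its image. Since $\cN$ is stable under derivations, $\cN_\xi$ is stable under $\cG$. Integrating \eqref{eq:system} shows that the elements of $\cG$ have the form
\[
v_R\mapsto v_Rh+a_R,\qquad s_R\mapsto s_R-\tfrac12(v_Rh)\wedge a_R+b_R,\qquad(\omega,\eta)\mapsto(\omega,\eta)h,
\]
with $h\in\SL_2(\CC)$. Let $\cG'$ be the subgroup where $h=1$. On $\cG'$ we have $a_{P_i+P_j}=a_{P_i}+a_{P_j}$. The homomorphism $\cG'\to(\CC^2)^r$ given by $(a_{P_i})_i$ is algebraic, so its image $\mathfrak a$ is a linear subspace. We claim that $\mathfrak a=(\CC^2)^r$.

\smallskip\noindent\emph{Case 1: $j(E)$ is not constant.} The monodromy of the periods has finite index in $\SL_2(\ZZ)$, so $\cG/\cG'=\SL_2(\CC)$. The subspace $\mathfrak a$ is a subrepresentation of $(\CC^2)^r$. If it is proper, it is killed by a map $(a_i)\mapsto\sum m_ia_i$ with $0\neq(m_i)\in\CC^r$. Then $\cG$ acts on the affine plane with coordinate $\sum m_iv_i$ through $\SL_2(\CC)$, and so has a fixed point there.

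Let $\kappa(P)\in H^1(\pi_1(Z^\circ(\CC)),H_1(E,\ZZ))$ be the monodromy class of the elliptic logarithm of a section $P$. The fixed point shows that $\sum m_i\kappa(P_i)=0$ with complex coefficients. As the classes are integral, there is also a non-trivial relation with integer coefficients. By Manin's theorem of the kernel \cite{Ma} (see also \cite{An}), a section $P$ of a non-isotrivial elliptic curve with $\kappa(P)=0$ is torsion. This contradicts the independence of the $P_i$.

\smallskip\noindent\emph{Case 2: $j(E)$ is constant.} Here $h=1$ for every loop, and $a_{P_i}$ consists of the period and quasi-period of the image of the loop under $P_i$. As $Z$ is not special, the Albanese variety of a smooth compactification of $Z^\circ$ maps onto $E_0^r$. Hence $H_1(Z^\circ(\CC),\QQ)\to H_1(E_0,\QQ)^r$ is surjective. The claim follows from Legendre's relation.

\smallskip
The commutator of two elements of $\cG'$, with parameters $a$ and $a'$, fixes the $v_i$ and translates $s_R$ by $\pm a_R\wedge a'_R$. For a linear form $m$ on $\bigoplus\ZZ P_i$, take $a_R=(m(R),0)$ and $a'_R=(0,m(R))$. This gives the translation by $(m(R)^2)_R$. Squares of linear forms span all quadratic forms, and a quadratic form can take arbitrary values on our points $R$. So $\cG$ contains all translations of the variables $s_R$.

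It follows that $\cN_\xi$ is stable under each $\partial/\partial s_R$. If $f=f_{\mathrm{can}}$, the part of $F$ of highest degree in the $s_R$ is $\omega^r$ times a non-zero form of degree $r$ with constant coefficients. Differentiating $r$ times gives $\omega^r\in\cN_\xi$.

If $f=f_{\mathrm{fine}}$, then $F$ is non-zero at $\xi$ and does not involve $\omega$ or $\eta$. Differentiating gives a non-zero element of $\cN_\xi$ that involves only the $z_i$ and $\zeta_i$. By the claim, all its translates lie in $\cN_\xi$. So do all its partial derivatives, and hence $1\in\cN_\xi$.
\end{proof}

\subsection{Auxiliary polynomials}

\begin{prop}\label{prop:aux}
Suppose that $Z$ is moderate and not special. Then there is a moderate polynomial that vanishes on $\Sigma\cap Z$ but not on $Z$.
\end{prop}

\begin{proof}
Put $k=\dim Z\geq1$, and rename the coordinates $X_1,\dots,X_n$.

\smallskip\noindent\emph{Step 1: normalization.} We change coordinates successively for $i=n,n-1,\dots,k+1$. By (E2), there is a primitive moderate polynomial $G_i\in\ZZ[X_1,\dots,X_i]$ that vanishes on $Z$. Put $m=1+\deg G_i$, and make Nagata's substitution $X_j\mapsto X_j+X_i^{m^j}$ for $j<i$. Distinct monomials of $G_i$ then restrict to distinct powers of $X_i$ on the $X_i$-axis. Hence $G_i(0,\dots,0,X_i)\not\equiv0\pmod p$. The later substitutions do not disturb this property.

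The substitutions are automorphisms of $\ZZ[X]$ and of $\ZZ_p[[X]]$. They preserve $(p\ZZ_{(p)})^n$, and they and their inverses are moderate.

Let $I\subset\ZZ[X]$ be the ideal of $Z$, and put
\[
\cA=\ZZ_p[[X_1,\dots,X_n]]/(I),\qquad \cB=\ZZ_p[[X_1,\dots,X_k]].
\]
By Weierstrass preparation, $\cA$ is finite over $\cB$. The ring $\cA$ is the completion of an excellent local domain of dimension $k+1$, so it is reduced and equidimensional. Thus $\cB$ injects into the quotient of $\cA$ by each minimal prime, and $\cA$ is torsion-free over $\cB$. In particular, $X_1,\dots,X_k$ are algebraically independent on $Z$.

Let $g$ be the norm of $f$ from $\cA\otimes_\cB\operatorname{Frac}\cB$ to $\operatorname{Frac}\cB$. As $\cB$ is normal, the characteristic polynomial of $f$ has coefficients in $\cB$. The Cayley--Hamilton theorem gives $g\in\cB\cap f\cA$. So $g$ vanishes on $\Sigma\cap Z$.

Let $\mm=(p,X_1,\dots,X_k)$, and let $\nu$ be the $\mm$-adic order on $\cB$. It is a valuation. In the next two steps we show that $\nu(g)$ is moderate.

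\smallskip\noindent\emph{Step 2: estimates for $\nu$.} Put $K_0=\QQ(X_1,\dots,X_k)$. Let $\widehat K_0$ be its completion for $\nu$, which contains $\cB$. The algebra $\cA\otimes_\cB\widehat K_0$ is a product of finite extensions $L$ of $\widehat K_0$, and $\nu$ extends uniquely to each of them.

The map $\cA\to L$ is continuous, since $\cA$ is local and finite over $\cB$. So it is given by substitution in power series. It embeds $K$ in $L$, and the product of the fields $L$ is a quotient of $K\otimes_{K_0}\widehat K_0$. By (E2) the degree $[K:K_0]$ is moderate, and hence so is $\sum_L[L:\widehat K_0]$.

Fix $L$, and let $\partial_1,\dots,\partial_k$ be the extensions of the derivations $\partial/\partial X_j$ to $K$ and $L$. We need three estimates.

\smallskip
(1) \emph{If $\varphi\in K^\times$ is moderate, then $\nu(\varphi)$ is moderate.} This is clear for polynomials in $X_1,\dots,X_k$. By (E2), a moderate polynomial in all the variables that is non-zero on $Z$ satisfies an equation with such coefficients and with non-zero constant term. Its valuation is then bounded by the Newton polygon. The general case follows by taking quotients.

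\smallskip
(2) \emph{If $\varphi\in K$ is moderate, then so is $\partial_j\varphi$.} For $\varphi=X_i$, differentiate the irreducible relation between $X_1,\dots,X_k$ and $X_i$. The general case follows from the chain rule.

\smallskip
(3) \emph{There is a moderate $c_1\geq0$ with $\nu(\partial_jb)\geq\nu(b)-c_1$ for all $b\in L$.} For $b\in\widehat K_0$ one can take $c_1=1$. Choose a primitive element $\vartheta$ of $K/K_0$ that is a linear form in the $X_i$ with moderate integer coefficients. Then $\nu(\vartheta)\geq0$. Its minimal polynomial over $\ZZ[X_1,\dots,X_k]$ is moderate, and so is the discriminant of that polynomial. Hence the difference of any two distinct conjugates of $\vartheta$ has moderate valuation.

Write $b=\sum_{i<[L:\widehat K_0]}b_i\vartheta^i$ with $b_i\in\widehat K_0$. All conjugates of $b$ over $\widehat K_0$ have the same valuation. Inverting the Vandermonde matrix shows that $\nu(b_i)\geq\nu(b)-c_2$ with $c_2$ moderate. Differentiating the sum and applying (1) and (2) to $\partial_j\vartheta$ proves (3).

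\smallskip\noindent\emph{Step 3: the order of $g$.} By (3), the $\partial_j$ are continuous on $L$, so they obey the chain rule for convergent series. By \eqref{eq:tu} and Hensel's lemma, $P_i\in E(L)$ is the point of the formal group with parameter $p^2T_i$.

Define a $K$-algebra map $\cP\to L$ as follows. Send $z_i$ and $\zeta_i$ to the values of the series $z$ and $\zeta$ at $P_i$. Send $s_R$ to $q(R)-\frac12z_R\zeta_R$, with $q(R)$ given by \eqref{eq:q}. Send $(\omega,\eta)$ to the series used in \eqref{eq:can}, or to $(0,0)$ if $f=f_{\mathrm{fine}}$. By Lemma~\ref{lem:ode}, this map commutes with the $\partial_j$. It sends $F$ to $f$.

The spans of the derivatives of $F$ of order at most $0,1,2,\dots$ increase strictly until they reach $\cN$. So $\cN$ is spanned by the $\partial^\alpha F$ with $|\alpha|\leq\rho$. By (2), the coefficients of these polynomials are moderate. Proposition~\ref{prop:mono} and Cramer's rule now give moderate elements $\varphi_\alpha\in K$ such that, in $L$,
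\[
\sum_{|\alpha|\leq\rho}\varphi_\alpha\,\partial^\alpha f=
\begin{cases}1&\text{if }f=f_{\mathrm{fine}},\\ \omega^r&\text{if }f=f_{\mathrm{can}}.\end{cases}
\]
The right side has valuation zero. By (1) and (3), the image $f_L$ of $f$ in $L$ is therefore non-zero and has moderate valuation. Hence $\nu(g)=\sum_L[L:\widehat K_0]\,\nu(f_L)$ is moderate.

\smallskip\noindent\emph{Step 4: the pigeonhole principle.} The graded ring of $\cB/(g)$ is the quotient of a polynomial ring in $k+1$ variables over $\mathbb F_p$ by a form of degree $\nu(g)$. So for every $m\geq1$,
\[
\#\,\cB/(g,\mm^m)\leq p^{\,\nu(g)m^k}.
\]
Let $Y_1\geq1$ be a moderate integer that bounds the logarithmic heights of the coordinates of the points of $\Sigma$. Choose a moderate integer $D>\nu(g)(4kY_1)^k\log p/\log 2$, and put $m=4kDY_1$.

There are $2^{D^{k+1}}$ polynomials in $X_1,\dots,X_k$ of degree less than $D$ in each variable with integer coefficients in $[0,2^D)$. This number exceeds $p^{\nu(g)m^k}$. So the difference $\Psi$ of two distinct such polynomials lies in $(g,\mm^m)$.

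At a point of $\Sigma\cap Z$, the series $g$ vanishes and all coordinates are divisible by $p$. The value of $\Psi$ there is thus divisible by $p^m$. It is also a rational number whose numerator has absolute value at most
\[
D^k2^D\exp(kDY_1)<2^m .
\]
Hence this value is zero. The polynomial $\Psi$ is moderate, also in the original coordinates. It does not vanish on $Z$, because $X_1,\dots,X_k$ are algebraically independent there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Fix $p$, $A_0$, $B_0$ and $f$ as above. By (E1), the set $Z_0$ has a moderate number of irreducible components, all of them moderate. They cover $\Sigma$.

Given such a cover, discard the varieties that do not meet $\Sigma$, and keep the special ones. Replace every other variety $Z$ by the components of $Z\cap\{\Psi=0\}$, with $\Psi$ as in Proposition~\ref{prop:aux}. By (E1), the result is again a cover of $\Sigma$ by a moderate number of moderate varieties. The largest dimension of a non-special member has dropped.

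After at most $n$ rounds, $\Sigma$ is covered by a moderate number of moderate special varieties. By Lemma~\ref{lem:special}, its points give a moderate number of elliptic curves. Summing over the moderately many choices of $p$, $A_0$, $B_0$ and $f$ completes the proof.
\end{proof}

\end{document}
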